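\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Profiniteness of affinely bounded algebras by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schneider and Zumbr\"agel that an affinely bounded topological algebra over a compact signature is profinite exactly when it is carried by a Stone space. Compactness is used in a single step: the preimage of a clopen set under an evaluation map is a finite union of open boxes. It follows that a clopen set has only finitely many preimages under the translation monoid, and these cut the algebra into the classes of a congruence. The proof needs no function spaces, uniformities or spaces of terms. It also yields at once that a simple algebra of this kind on a compact Hausdorff space is connected or finite.
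\end{abstract}

\maketitle

\section{Introduction}

Every profinite algebra is carried by a \emph{Stone space}, that is, a compact Hausdorff space which is totally disconnected. The converse fails in general, but holds for groups, rings, semigroups and distributive lattices. Schneider and Zumbr\"agel~\cite{SZ} traced these classical results to one algebraic condition, \emph{affine boundedness}. Their main theorem \cite[Theorem~4.7]{SZ} says that the converse holds for every affinely bounded topological algebra over a compact signature. As the signature may be infinite, this also covers modules over compact semirings.

In this note we prove that theorem in full generality (Theorem~\ref{theorem:main}) by counting the preimages of a clopen set. There are finitely many under the translations of a given arity, since a compact open subset of a product is a finite union of open boxes. Hence there are finitely many under composites of a bounded number of translations of bounded arity, and in an affinely bounded algebra these composites exhaust the translation monoid. Identifying the points that lie in the same preimages gives the required finite quotient.

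Let us compare this with earlier proofs. The one in \cite{SZ} parametrizes the translation monoid by compact spaces attached to the shapes of terms, and deduces that the monoid is compact in the compact-open topology. It then passes to equicontinuity by the Arzel\`a--Ascoli theorem, extracts an open congruence from the uniform structure, and treats the quotient by means of proper maps. Almeida, Goulet-Ouellet and Kl\'ima~\cite{AGK} simplify the later steps with syntactic congruences, and show that the syntactic congruence of a clopen set is clopen if it is determined by a compact set of continuous self-maps. To apply their criterion one must still produce such a compact set. An older criterion, developed by Numakura~\cite{Num}, Hunter~\cite{Hun}, Almeida~\cite{Alm}, and Clark, Davey, Freese and Jackson~\cite{CDFJ}, asks for a finite set of terms determining the syntactic congruences. Affine boundedness supplies one directly only if the signature is finite. In the argument below the translation monoid is neither topologized nor parametrized, and the topology is applied to just one evaluation map at a time.

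The ingredients have precedents. The congruence in Lemma~\ref{lemma:quotient} is the usual syntactic congruence, used as in the works just cited (see \cite[Lemma~3.1 and Theorem~4.1]{AGK}), and obtaining a finite quotient from finitely many preimages is the Myhill--Nerode argument~\cite{Ner}. Decompositions into boxes are familiar from the Stone duality of topological algebras \cite{RS,Geh}. Closest to our Lemma~\ref{lemma:boxes} is a computation of Almeida and Kl\'ima \cite[proof of Proposition~2.1]{AK}, who express a preimage under a translation as a union of sides of boxes, for one operation symbol, in order to show that certain Boolean algebras are closed under such preimages. What we add is to take the operation symbol as one more coordinate of the boxes, to read the formula as a bound on the number of preimages, and to observe that iterating this bound proves the theorem.

The note is arranged as follows. Section~\ref{section:affine} recalls affine boundedness, Section~\ref{section:topological} counts the preimages, and Section~\ref{section:profinite} concludes the proof. Section~\ref{section:simple} derives the dichotomy for simple algebras. No result of \cite{SZ} is assumed. Beyond the elementary properties of compactness, we use only the fact that distinct points of a Stone space are separated by a clopen set \cite[Theorem~6.1.23]{Eng}.

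\section{Affine boundedness}\label{section:affine}

We begin with the algebraic notions, which are those of \cite{SZ}. Fix a \emph{signature} $\Omega = (\Omega_n)_{n \in \mathbb{N}}$, where $\Omega_n$ is the set of $n$-ary operation symbols. An \emph{$\Omega$-algebra} $\mathbf{A} = (A,E)$ is a set $A$ with evaluation maps $E_n \colon \Omega_n \times A^n \to A$ for $n \in \mathbb{N}$. A \emph{translation of arity $n \geq 1$} is a map
\begin{equation}\label{eq:translation}
	g \colon A \to A, \quad z \mapsto E_n(\omega,a_1,\ldots,a_{i-1},z,a_{i+1},\ldots,a_n),
\end{equation}
with $\omega \in \Omega_n$, the position $i$, and the elements $a_l \in A$ $(l \neq i)$ fixed. The \emph{translation monoid} $M(\mathbf{A})$ consists of all finite composites of translations, including the empty composite $\id_A$.

An \emph{affine term} is a term built from the symbols of $\Omega$, constants from $A$, and exactly one occurrence of a variable $x$. It induces a map $t^{\mathbf{A}} \colon A \to A$. The \emph{arity} of a term is the largest arity of a symbol occurring in it, or $0$ if there is none. The variable, the constants and the nullary symbols have \emph{height} $0$, and for $n \geq 1$ the height of $\omega t_1 \ldots t_n$ is one more than the largest height of the $t_l$.

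\begin{definition}[{\cite[Definition~2.3]{SZ}}]
The algebra $\mathbf{A}$ is \emph{affinely bounded by $m \in \mathbb{N}$} if the members of $M(\mathbf{A})$ are the maps induced by affine terms of height and arity at most $m$. It is \emph{affinely bounded} if this holds for some $m$.
\end{definition}

We use the definition in the following form.

\begin{lem}\label{lemma:composite}
If $\mathbf{A}$ is affinely bounded by $m$, then each member of $M(\mathbf{A})$ is a composite of at most $m$ translations of arity at most $m$.
\end{lem}

\begin{proof}
The term $x$ induces $\id_A$. Any other affine term of arity at most $m$ has the form $t = \omega t_1 \ldots t_n$ with $1 \leq n \leq m$, where one $t_i$ is affine and the other $t_l$ have constant values $a_l \in A$. Thus $t^{\mathbf{A}} = g \circ t_i^{\mathbf{A}}$ with $g$ as in \eqref{eq:translation}. Since $t_i$ has smaller height than $t$, the claim follows by induction.
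\end{proof}

\section{Affinely bounded topological algebras}\label{section:topological}

From now on $\Omega$ is a \emph{continuous signature}, meaning that each $\Omega_n$ is a topological space. It is \emph{compact} if all the $\Omega_n$ are. Compact spaces are not assumed to be Hausdorff. A \emph{topological $\Omega$-algebra} is an $\Omega$-algebra with a topology for which every $E_n \colon \Omega_n \times A^n \to A$ is continuous. Its translations are then continuous too.

The next lemma is the only step of the proof that uses compactness.

\begin{lem}\label{lemma:boxes}
Let $\Omega$ be compact, let $\mathbf{A} = (A,E)$ be a compact topological $\Omega$-algebra, and let $n \geq 1$. A clopen set $C \subseteq A$ has only finitely many preimages under translations of arity~$n$.
\end{lem}

\begin{proof}
The set $E_n^{-1}(C)$ is open in $\Omega_n \times A^n$, so it is a union of open boxes. It is also closed, hence compact, so finitely many boxes suffice:
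\begin{displaymath}
	E_n^{-1}(C) = \bigcup_{j=1}^{r} V_j \times U_{j,1} \times \ldots \times U_{j,n} .
\end{displaymath}
For the translation $g$ in \eqref{eq:translation} this gives
\begin{displaymath}
	g^{-1}(C) = \bigcup \{ U_{j,i} \mid 1 \leq j \leq r, \ \omega \in V_j, \ a_l \in U_{j,l} \text{ for all } l \neq i \} .
\end{displaymath}
So $g^{-1}(C)$ is determined by $i$ and a subset of $\{1,\ldots,r\}$, which leaves at most $n2^r$ possibilities.
\end{proof}

\begin{prop}\label{proposition:finite}
Let $\Omega$ be compact and let $\mathbf{A} = (A,E)$ be an affinely bounded compact topological $\Omega$-algebra. For every clopen set $C \subseteq A$, the family $\{ f^{-1}(C) \mid f \in M(\mathbf{A}) \}$ is finite.
\end{prop}

\begin{proof}
Let $\mathbf{A}$ be affinely bounded by $m$. Put $\mathcal{C}_0 \defeq \{ C \}$ and
\begin{displaymath}
	\mathcal{C}_{k+1} \defeq \mathcal{C}_k \cup \{ g^{-1}(D) \mid D \in \mathcal{C}_k, \ g \text{ a translation of arity at most } m \} .
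\end{displaymath}
By Lemma~\ref{lemma:boxes} and induction, each $\mathcal{C}_k$ is a finite family of clopen sets. By Lemma~\ref{lemma:composite}, $f^{-1}(C) \in \mathcal{C}_m$ for all $f \in M(\mathbf{A})$.
\end{proof}

\section{Profinite topological algebras}\label{section:profinite}

As in \cite{SZ}, a topological $\Omega$-algebra is \emph{profinite} if it is compact and its points are separated by continuous homomorphisms into finite discrete topological $\Omega$-algebras. The evaluation maps of these finite algebras must be continuous in the operation symbol as well. Such homomorphisms arise as follows.

\begin{lem}\label{lemma:quotient}
Let $\mathbf{A} = (A,E)$ be a topological $\Omega$-algebra and let $C \subseteq A$ be a clopen set for which $\mathcal{C} \defeq \{ f^{-1}(C) \mid f \in M(\mathbf{A}) \}$ is finite. Then there is a continuous homomorphism $\phi$ from $\mathbf{A}$ to a finite discrete topological $\Omega$-algebra such that $C$ is a union of fibres of $\phi$.
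\end{lem}

\begin{proof}
Write $a \sim b$ if $a$ and $b$ belong to the same members of $\mathcal{C}$. As $\mathcal{C}$ is a finite family of clopen sets containing $C$, this equivalence relation has finitely many classes, all of them clopen, and $C$ is a union of classes. If $g$ is a translation, then $\mathcal{C}$ is closed under preimages by $g$, so $a \sim b$ implies $g(a) \sim g(b)$. Changing the arguments of an operation one at a time, we see that $\sim$ is a congruence.

Give the finite quotient algebra $\mathbf{B} \defeq \mathbf{A}/{\sim}$ the discrete topology. The quotient homomorphism $\phi$ is continuous, as its fibres are open. Each evaluation map $\Omega_n \times B^n \to B$ is continuous, because $B^n$ is discrete and, at a fixed tuple $(\phi(a_1),\ldots,\phi(a_n))$, the map is given by $\omega \mapsto \phi(E_n(\omega,a_1,\ldots,a_n))$.
\end{proof}

We arrive at the main result.

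\begin{thm}[{\cite[Theorem~4.7]{SZ}}]\label{theorem:main}
For an affinely bounded topological algebra $\mathbf{A} = (A,E)$ over a compact continuous signature, the following are equivalent:
\begin{enumerate}
	\item $\mathbf{A}$ is profinite.
	\item $A$ is a Stone space.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). The space $A$ is compact, and continuous maps into discrete spaces separate its points. So it is Hausdorff and totally disconnected.

(2)$\Longrightarrow$(1). Given $a \neq b$ in $A$, choose a clopen set $C$ with $a \in C$ and $b \notin C$. By Proposition~\ref{proposition:finite}, Lemma~\ref{lemma:quotient} applies to $C$, and the homomorphism it provides separates $a$ from $b$.
\end{proof}

\begin{remark}
Although it is no longer needed, the equicontinuity criterion \cite[Theorem~4.4]{SZ} can be recovered by the same count. It states that, over any continuous signature, a topological algebra $\mathbf{A}$ on a Stone space is profinite if and only if $M(\mathbf{A})$ is equicontinuous. The latter means that, for every open $\alpha \subseteq A \times A$ containing the diagonal, $A$ is covered by open sets $U$ with $f(U) \times f(U) \subseteq \alpha$ for all $f \in M(\mathbf{A})$.

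Suppose this holds. Given a clopen set $C$, take $\alpha = C^2 \cup (A \setminus C)^2$ and pass to a finite subcover. Every $f^{-1}(C)$ is a union of members of that subcover, so Lemma~\ref{lemma:quotient} applies to $C$, and $\mathbf{A}$ is profinite. For the converse we argue as in \cite{SZ}. If $\mathbf{A}$ is profinite, then its clopen congruences intersect in the diagonal. By compactness of $A^2 \setminus \alpha$, finitely many of them intersect in a clopen congruence contained in $\alpha$, and its classes form the required cover.
\end{remark}

\section{Simple topological algebras}\label{section:simple}

A Hausdorff topological algebra is \emph{simple} if each of its continuous homomorphisms into Hausdorff topological algebras is constant or injective. Proposition~\ref{proposition:finite} does not require total disconnectedness, so the following dichotomy needs no discussion of connected components or closed congruences.

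\begin{cor}[{\cite[Corollary~5.3]{SZ}}]
An affinely bounded, simple, compact Hausdorff topological algebra $\mathbf{A}$ over a compact continuous signature is connected or finite.
\end{cor}

\begin{proof}
If $A$ is not connected, choose a clopen set $C$ with $\varnothing \neq C \neq A$. Proposition~\ref{proposition:finite} and Lemma~\ref{lemma:quotient} give a non-constant continuous homomorphism from $\mathbf{A}$ to a finite discrete topological algebra. By simplicity it is injective, so $A$ is finite.
\end{proof}

\end{document}
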